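\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Perfect codes, tight designs,\\ and the differences of Lloyd zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the Hamming graph $H(n,q)$ has a perfect code or a tight design, then the
zeros of the corresponding Lloyd polynomial are integers. We use arithmetic
restrictions on the \emph{differences} of these zeros to attack two open cases
of the classification. We prove that there are no $2$-perfect codes over an
alphabet whose size has exactly two prime divisors. Over any non-prime-power
alphabet, such a code would yield an $abc$ triple of quality greater than $7/4$.
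With known computations, this excludes all non-prime-power $q\le 5\cdot10^6$ and
all those with no prime divisor above $53$; under Baker's explicit $abc$
conjecture, it completes the classification of the parameters of perfect
multiple-error-correcting codes. On the dual side, we determine the parameters
of all orthogonal arrays of strength $t\ge4$, $t\equiv0,1\pmod4$, that attain
Rao's bound.
\end{abstract}

\section{Introduction}\label{s:intro}

For which parameters does a distance-regular graph have a perfect code? For the
Doob graphs, Shi, Huang, and Krotov \cite{SHK} answered this question in the
additive case, and Krotov \cite{Kro} answered it in general. Codes of radius
$e\ge2$ in these graphs, and the tight designs dual to perfect codes, are
studied by comparison with the Hamming graphs \cite{KM,SHK}. For the Hamming
graphs themselves, neither classification is finished.

Perfect codes in $H(n,q)$ have known parameters if $q$ is a prime power
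\cite{Tiet,ZL} or if $e\ge3$ \cite{Reu,Best,Hong84}. It is conjectured that
there are no nontrivial $2$-perfect codes when $q$ is not a prime power. This
was proved for $q=2^\alpha3^\beta$ in \cite{BZLF}, and for about $170$ further
small values of $q$ in \cite{Caz}. The strongest results are due to Bennett
\cite{Ben}. Among other things, he settled the case where no prime divisor of
$q$ exceeds $13$, and the case $q=2^\alpha p^\beta$ with $p$ prime and
$\alpha\le20$.

A tight design in $H(n,q)$ is an orthogonal array that attains Rao's bound. For
$q\ge3$, the parameters of tight designs of strength at least $4$ are known
\cite{Noda,Hong86,GSV}. For $q=2$, as far as we know, complete answers have
been obtained only for a few small strengths \cite{Noda,MK}.

In this paper we show that a $2$-perfect code over a non-prime-power alphabet
can exist only if $q$ has at least three prime divisors
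(Theorem~\ref{t:three}), and only if there are coprime positive integers
$u+v=w$ with $w>\rad(uvw)^{7/4}$ and $\rad(uvw)\mid 2q$ (Theorem~\ref{t:abc}).
No triple satisfying this inequality is known. We also classify the binary tight
designs of every strength $t\ge4$ congruent to $0$ or $1$ modulo $4$
(Theorem~\ref{t:tight}). Both arguments start from a restriction on the primes
that can divide a difference of two Lloyd zeros. We do not reach a complete
unconditional classification in either problem.

Section~\ref{s:prel} collects definitions and the results we quote.
Section~\ref{s:codes} treats perfect codes and Section~\ref{s:designs} treats
tight designs. Section~\ref{s:concl} describes what remains open.

\section{Preliminaries}\label{s:prel}

\subsection{Hamming graphs and Lloyd polynomials}

The vertices of $H(n,q)$ are the words of length $n$ over an alphabet of size
$q$, and two words are adjacent if they differ in one position. The Krawtchouk
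polynomials are defined by
\[
 \sum_j K_j(x;n)z^j=(1+(q-1)z)^{n-x}(1-z)^x .
\]
The adjacency matrix $A$ has the eigenvalues $\theta_j=n(q-1)-qj$,
$0\le j\le n$. The orthogonal projector $E_j$ onto the $j$th eigenspace has
entries $q^{-n}K_j(\dist(x,y);n)$, so $q^nE_j$ is an integer matrix \cite{Del73}.
The \emph{Lloyd polynomial} is
\[
 \Psi_e(x)=\sum_{j=0}^eK_j(x;n)=K_e(x-1;n-1).
\]
It has degree $e$ and leading coefficient $(-q)^e/e!$, and
$\Psi_e(0)=\sum_{j\le e}\binom nj(q-1)^j$ is the size of a ball of radius $e$.
The $(0,1)$-matrix of the relation $\dist(x,y)\le e$ acts on the $j$th
eigenspace as multiplication by $\Psi_e(j)$.

\subsection{Perfect codes and tight designs}

A set $C$ of vertices is an \emph{$e$-perfect code} if the balls of radius $e$
centered in $C$ partition the vertex set. We always assume $|C|>1$, so
$n\ge2e+1$. For such a code $\Psi_e(0)$ divides $q^n$. By Lloyd's theorem, which
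holds for every $q$, the polynomial $\Psi_e$ has $e$ distinct zeros in
$\{1,\ldots,n\}$ \cite{Del73}.

A nonempty multiset $C$ of vertices is a \emph{$t$-design}, or an orthogonal
array of strength $t\le n$, if in any $t$ positions all $q^t$ patterns occur
equally often. Rao's bound says that a $2e$-design has at least $\Psi_e(0)$
elements. Fixing the last symbol of a $(2e+1)$-design gives a $2e$-design in
$H(n-1,q)$, so for odd strength the bound is $q$ times the bound for length
$n-1$. A design attaining the bound is \emph{tight}. A tight $(2e+1)$-design of
length $n$ thus yields a tight $2e$-design of length $n-1$.

\subsection{Quoted results}

We write $\rad(x)$ for the product of the distinct prime divisors of $x$, and
$P(x)$ for the largest of them.

\begin{lemma}[\cite{Ben}]\label{l:ben}
If $q$ is not a prime power and $P(q)\le13$, then $H(n,q)$ has no $2$-perfect
code.
\end{lemma}

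Let $u+v=w$ be coprime positive integers with $r=\rad(uvw)>2$, and let $\omega$
be the number of prime divisors of $r$. Baker's explicit $abc$ conjecture
\cite{Baker} asserts that
\begin{equation}\label{e:baker}
 w<\frac65\,r\,\frac{(\log r)^{\omega}}{\omega!}.
\end{equation}

\begin{lemma}\label{l:abc}
{\rm(i)} \cite{LS12} Inequality \eqref{e:baker} implies $w<r^{7/4}$.
{\rm(ii)} \cite{vKM} Inequality \eqref{e:baker} holds if $r\le10^7$ or
$P(r)\le53$.
\end{lemma}

\begin{lemma}\label{l:sylv}
{\rm(i)} \cite{Schur} If $k\ge2$, a product of $k$ consecutive odd integers, all
greater than $2k+1$, has a prime divisor greater than $2k+1$, except for
$25\cdot27$.
{\rm(ii)} \cite{LS05} If $k\ge3$ and $y>\max(k+13,\,279k/262)$, then
$P(y(y+1)\cdots(y+k-1))>2k$.
\end{lemma}

\section{Perfect codes of radius 2}\label{s:codes}

Throughout this section, $q$ is not a prime power and $C$ is a $2$-perfect code
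in $H(n,q)$. Let $a<b$ be the zeros of $\Psi_2$, and put $d=b-a$. We first show
that every prime divisor of $d$ divides $q$. Next we show that $d$ does not
divide $a$, which gives the first theorem. Finally, we estimate the triple
obtained from $a+d=b$.

\subsection{The difference of the zeros}

The matrix of the relation $\dist\le2$ is
\[
 T=\tfrac12\bigl(A^2-(q-4)A+(2-n(q-1))I\bigr).
\]
Hence $\theta_a+\theta_b=q-4$ and $\theta_a\theta_b=2-n(q-1)$. As
$\theta_a-\theta_b=qd$, these relations give
\begin{gather}
 q^2(d^2-1)=4(n-2)(q-1),\label{e:n}\\
 4a=q(d^2-1)-2d+6,\qquad 4b=q(d^2-1)+2d+6.\label{e:ab}
\end{gather}
By \eqref{e:n}, there is a positive integer $m$ with
\begin{equation}\label{e:m}
 d^2-1=m(q-1);
\end{equation}
in particular, $d^2\ge q$. Since $\Psi_2(0)=q^2ab/2$ divides $q^n$,
\begin{equation}\label{e:sp}
 ab\mid 2q^n .
\end{equation}

These conditions are classical. We add one more. For linear codes it follows
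from Delsarte's theorem on the weights of two-weight codes \cite{Del72}, applied
to the dual code. The point is that it needs no algebraic structure.

\begin{lemma}\label{l:diff}
The difference $d$ divides $q^{n-1}$.
\end{lemma}

\begin{proof}
Let $f$ be the characteristic function of $C$, and put $f_j=E_jf$. Since $Tf$ is
constant, $f_j=0$ unless $j=0$ or $\Psi_2(j)=0$. So $f=f_0+f_a+f_b$ with $f_0$
constant, and
\[
 (A-\theta_bI)f=(\theta_0-\theta_b)f_0+qd\,f_a .
\]
Take vertices $x$ and $y$ at distances $1$ and $2$ from $C$. The left side
equals $1$ at $x$ and $0$ at $y$. Therefore $qd\,(f_a(x)-f_a(y))=1$. The
function $q^nf_a$ is integer-valued, so $qd$ divides $q^n$.
\end{proof}

\subsection{Alphabets with two prime divisors}

The computation in this subsection is in the spirit of Noda's treatment of tight
$4$-designs \cite{Noda}.

\begin{lemma}\label{l:special}
We have $q\ne6$ and $q\ne5d+6$.
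\end{lemma}

\begin{proof}
If $q=6$, then $2a=d(3d-1)$ and $2b=d(3d+1)$. By \eqref{e:sp}, both $3d-1$ and
$3d+1$ are powers of $2$. So $d=1$, contrary to $d^2\ge q$.

Let $q=5d+6$. Then $4a=d(qd-7)$ and $4b=d(qd-3)$. An odd prime dividing $qd-7$
divides $a$, hence $q$, and so equals $7$. Similarly, the only odd prime that
can divide $qd-3$ is $3$.

If $d$ is even, then $qd-7$ is a power of $7$ and $qd-3$ is a power of $3$
greater than $1$. The first fact gives $qd\equiv2\pmod3$ and the second gives
$qd\equiv0\pmod3$, a contradiction.

If $d$ is odd, it is a power of $3$, because its prime divisors divide
$q-5d=6$ by Lemma~\ref{l:diff}. From \eqref{e:m} we get $d\equiv1\pmod5$, so $d$
is a power of $81$, and $d>1$. Then $qd=5d^2+6d$ is divisible by $9$ and
congruent to $11$ modulo $16$. This forces $qd-3=2^3\cdot3$, which is too small.
\end{proof}

\begin{proposition}\label{p:nodiv}
The difference $d$ does not divide $a$.
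\end{proposition}

\begin{proof}
By Lemma~\ref{l:special}, $q\ge10$. Suppose $d\mid a$. By \eqref{e:ab},
$q-6=ds$ for a positive integer $s$, and $s^2<q$ because $d^2\ge q$. By
\eqref{e:m},
\[
 s^2\equiv s^2d^2=(q-6)^2\equiv25\pmod{q-1}.
\]
If $s\ge5$, then $0\le s^2-25<q-1$, so $s=5$, contrary to
Lemma~\ref{l:special}. If $s=1,2,3,4$, then $q-1$ divides $24,21,16,9$,
respectively. As $q$ is not a prime power, $(q,d)$ is $(10,1)$ or $(22,8)$. The
first pair violates $d^2\ge q$. The second gives $a=344=8\cdot43$, which
violates \eqref{e:sp}.
\end{proof}

Put
\[
 g=\gcd(a,d),\qquad u=a/g,\qquad v=d/g,\qquad w=b/g .
\]
Then $u+v=w$, and $u$, $v$, $w$ are pairwise coprime.

\begin{theorem}\label{t:three}
If $q$ is not a prime power and $H(n,q)$ has a $2$-perfect code, then $q$ has at
least three distinct prime divisors. More precisely, each of $u$, $v$, $w$ has a
prime divisor in common with $q$.
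\end{theorem}

\begin{proof}
By Proposition~\ref{p:nodiv}, $v\ge2$, and by Lemma~\ref{l:diff} the prime
divisors of $v$ divide $q$. From \eqref{e:ab}, with $q\ge10$ and $d\ge2$, we get
$a>2d$. Hence $w>u>2$. By \eqref{e:sp}, each of $u$ and $w$ divides $2q^n$, so
it has a prime divisor in common with $q$.
\end{proof}

\subsection{Arbitrary alphabets}

Put $r=\rad(uvw)$. By Lemma~\ref{l:diff} and \eqref{e:sp}, $r$ divides $2q$, and
$r$ divides $q$ if $q$ is even. Reducing \eqref{e:ab} and \eqref{e:m} modulo $g$
gives
\begin{equation}\label{e:g}
 g\mid q-6,\qquad g\mid 5m+1 .
\end{equation}
The prime divisors of $g$ also divide $q$, so they belong to $\{2,3\}$. From
\eqref{e:ab} and \eqref{e:g},
\begin{equation}\label{e:w}
 w>\frac{q(d^2-1)}{4g}=\frac{mq(q-1)}{4g}\ge\frac{q(q-1)}{24}.
\end{equation}

\begin{lemma}\label{l:primes}
Every odd prime divisor of $uw$ divides $m+8$, and every prime divisor of $v$
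divides $m-1$. In particular, $r\le2(m+8)v$.
\end{lemma}

\begin{proof}
Each such prime $p$ divides $q$, so $m\equiv1-d^2\pmod p$ by \eqref{e:m}. If $p$
is odd and divides $ab$, then $d\equiv\pm3\pmod p$ by \eqref{e:ab}. If $p$
divides $v$, then $d\equiv0\pmod p$.
\end{proof}

\begin{theorem}\label{t:abc}
If $q$ is not a prime power and $H(n,q)$ has a $2$-perfect code, then there are
coprime positive integers $u+v=w$ such that
\[
 \rad(uvw)\mid 2q\qquad\text{and}\qquad w>\rad(uvw)^{7/4}.
\]
\end{theorem}

\begin{proof}
Take $u,v,w$ as above and suppose that $w\le r^{7/4}$. By Lemma~\ref{l:ben},
$p=P(q)\ge17$. By Theorem~\ref{t:three}, $q\ge102$, and $q\ge255$ if $q$ is odd.

\smallskip\noindent\emph{Step 1: $m\ge9$.}
If $p\nmid r$, then $r\le2q/17$. Since $q(q-1)/24>(2q/17)^{7/4}$, this
contradicts \eqref{e:w}. So $p\mid r$. By Lemma~\ref{l:primes}, either $m\ge9$,
or $m=1$ and $p\mid v$. In the latter case $q=d^2$, $v\ge17$, and $r\le6v$, and
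\eqref{e:w} gives $w>v^2(v^2-1)/4>(6v)^{7/4}$, a contradiction.

\smallskip\noindent\emph{Step 2: two inequalities.}
Put $\kappa=4.04$ if $q$ is even and $\kappa=13.51$ if $q$ is odd. Combining
\eqref{e:w} with $r\le q$ or $r\le2q$, respectively, we obtain
\begin{equation}\label{e:one}
 m<\kappa\,g\,q^{-1/4}.
\end{equation}
In particular,
\begin{equation}\label{e:ratio}
 m<1.28\,g\quad\text{for even }q,\qquad m<3.39\,g\quad\text{for odd }q .
\end{equation}
Next, \eqref{e:w} can be written as $w>gqv^2(1-d^{-2})/4$. Using
$r\le2(m+8)v$, $v\ge2$, and $d^2\ge102$, we obtain
\begin{equation}\label{e:two}
 gq<11.5\,(m+8)^{7/4}.
\end{equation}
If $q$ is odd, we have two further facts. First, $g$ is a power of $3$, and
$g>1$ by \eqref{e:ratio}; so $m\equiv1\pmod3$. Second, $m+8$ has two distinct
odd prime divisors, by Theorem~\ref{t:three} and Lemma~\ref{l:primes}.

\smallskip\noindent\emph{Step 3: a parametrization.}
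By \eqref{e:g} we can write $5m+1=gh$ and $q-6=gs$. Multiplying \eqref{e:m} by
$5$ gives $5g^2v^2-5=(gh-1)(gs+5)$, that is, $5gv^2=ghs+5h-s$. Hence $s=5h+gj$
for an integer $j$, and
\begin{equation}\label{e:par}
 v^2=h^2+mj,\qquad q=g^2j+25m+11 .
\end{equation}
If $j=0$, then $v=h$ and $q=5d+6$, contrary to Lemma~\ref{l:special}.

\smallskip\noindent\emph{Step 4: $j\ge1$.}
Here $q>25m$. By \eqref{e:one} and \eqref{e:two},
$mq^{5/4}<11.5\,\kappa\,(m+8)^{7/4}$, and so
\[
 \frac{m^{9/4}}{(m+8)^{7/4}}<\frac{11.5\,\kappa}{25^{5/4}}<
 \begin{cases}0.84,& q\text{ even},\\ 2.79,& q\text{ odd}.\end{cases}
\]
The left side increases with $m$. It exceeds $0.98$ at $m=9$ and $2.84$ at
$m=23$. Thus $q$ is odd and $9\le m\le22$. The facts at the end of Step~2 leave
$m=13$ and $m=22$. In both cases $g\mid5m+1$ forces $g=3$, contrary to
\eqref{e:ratio}.

\smallskip\noindent\emph{Step 5: $j\le-1$.}
Now \eqref{e:par} gives $h^2\ge m+4$. Note that $5\nmid h$.

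Let $q$ be even. By \eqref{e:ratio}, $g>7$ and $h\le6$, so $h\in\{4,6\}$. If
$h=4$, then $(m,g)=(11,14)$. If $h=6$, then $(m,g)$ is one of $(13,11)$,
$(19,16)$, $(25,21)$, $(31,26)$. Since $g$ has no prime divisor above $3$, only
$(19,16)$ is possible. But then $v^2=17$.

Let $q$ be odd. By \eqref{e:ratio}, $h\le17$. Also $gh=5m+1<5h^2$, so
$g\in\{3,9,27,81\}$. The solutions of $gh=5m+1$ with $9\le m<\min(h^2,3.39g)$
are
\[
 (g,h,m)=(3,17,10),\ (9,9,16),\ (9,14,25),\ (27,8,43),\ (27,13,70).
\]
In the first two, $m+8$ has only one odd prime divisor. In the last two, the
positive values of $h^2+mj$ are $21$, $99$, and $29$, none of which is a square.
In the third, $196+25j$ is a square only for $j=-3$. Then $v=11$ and $q=393$,
contrary to Lemma~\ref{l:diff}.
\end{proof}

Combining Theorems~\ref{t:three} and~\ref{t:abc} with Lemma~\ref{l:abc}, we get
the following.

\begin{corollary}\label{c:codes}
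Let $q$ not be a prime power. There is no $2$-perfect code in $H(n,q)$, for any
$n$, in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $q$ has exactly two prime divisors;
\item[\rm(ii)] $\rad(2q)\le10^7$; in particular, $q\le5\cdot10^6$;
\item[\rm(iii)] $P(q)\le53$.
\end{enumerate}
If Baker's conjecture \eqref{e:baker} is true, there is no such code for any
non-prime-power $q$.
\end{corollary}

Case (i) uses only Lloyd's theorem and the elementary arguments above. The other
statements also use Lemma~\ref{l:ben}, and (ii) and (iii) rely on the
computations of \cite{vKM}.

\section{Tight designs}\label{s:designs}

In this section, up to the final corollary, $q=2$ and $C$ is a tight
$2e$-design in $H(n,2)$ with $e\ge2$. Put
\[
 N=|C|=\sum_{j\le e}\binom nj,\qquad \ell=n-1 .
\]
Since $N\ge2^{2e}$, we have $n\ge2e+1$.

\subsection{The differences of the zeros}

The first part of the next lemma is due to Delsarte \cite{Del73}. The second is
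an integrality condition of the type found by Larman, Rogers, and Seidel
\cite{LRS}; see also \cite{CG,Noz}. We include the short proof.

\begin{lemma}\label{l:lrs}
The zeros $x_1<\dots<x_e$ of $\Psi_e$ are distinct integers in $\{1,\ldots,n\}$,
and each of the numbers
\[
 L_i=\prod_{j\ne i}\frac{x_j}{x_j-x_i}
\]
is an integer. Consequently, a prime $p>e$ that divides a difference of two
distinct zeros also divides $N$.
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\ldots,n\}$, put $\chi_S(c)=(-1)^{\sum_{i\in S}c_i}$. Then
\[
 K_j(\dist(c,c');n)=\sum_{|S|=j}\chi_S(c)\chi_S(c').
\]
The square matrix $(\chi_S(c))$, where $c\in C$ and $|S|\le e$, has orthogonal
columns because $C$ is a $2e$-design. So its rows are orthogonal too. This means
that the distance between any two distinct members of $C$ is a zero of $\Psi_e$.

If $F$ is a polynomial of degree less than $e$, then the matrix
$(F(\dist(c,c')))_{c,c'\in C}$ has rank at most $\sum_{j<e}\binom nj<N$, so it
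is singular. If fewer than $e$ nonzero distances occurred in $C$, we could
choose $F$ to make this matrix the identity. Hence $\Psi_e$ has $e$ distinct
zeros in $\{1,\ldots,n\}$.

Now take $F(x)=\prod_{j\ne i}(x-x_j)/(x_i-x_j)$. The singular matrix is then
$L_iI+A_i$, where $A_i$ is the $(0,1)$-matrix of the relation $\dist=x_i$ on
$C$. So $-L_i$ is a rational eigenvalue of an integer matrix, and hence an
integer.

Finally, if $p\mid x_j-x_i$ with $j\ne i$, then $p$ divides
$x_1\cdots x_e=e!\,N/2^e$, because $L_i$ is an integer. For $p>e$ this gives
$p\mid N$.
\end{proof}

We use two standard identities for binary Krawtchouk polynomials. As functions
of $Y=\ell-2x$, the monic polynomials $p_j(Y)=j!\,K_j(x;\ell)$ satisfy
\begin{equation}\label{e:rec}
 p_0=1,\qquad p_1=Y,\qquad p_{j+1}=Yp_j-j(\ell-j+1)p_{j-1}.
\end{equation}
Also, $K(x)=K_e(x;\ell)$ satisfies
\begin{equation}\label{e:de}
 (\ell-x)K(x+1)-(\ell-2e)K(x)+xK(x-1)=0 .
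\end{equation}
The zeros of $p_e$ are the integers $Y_i=n+1-2x_i$. By \eqref{e:rec} they are
symmetric about $0$. Therefore $Y_i=x_{e+1-i}-x_i$ is a difference of two Lloyd
zeros.

\subsection{Even $e$}

From now on, $e=2k$. Evaluating \eqref{e:rec} at $Y=0$ gives
\begin{equation}\label{e:prod}
 (Y_1\cdots Y_k)^2=1\cdot3\cdots(2k-1)\cdot\Delta,\qquad\text{where }
 \Delta=\ell(\ell-2)\cdots(\ell-2k+2).
\end{equation}

\begin{proposition}\label{p:smooth}
No prime divisor of $\Delta$ exceeds $2k$.
\end{proposition}

\begin{proof}
Suppose that a prime $p>e$ divides $\ell-2j$, where $0\le j<k$. By
\eqref{e:prod}, $p$ divides some $Y_i$, so $p\mid N$ by Lemma~\ref{l:lrs}. On
the other hand, $n\equiv2j+1\pmod p$ and $2j+1<e<p$. Hence
\[
 N\equiv\sum_{i\le e}\binom{2j+1}{i}=2^{2j+1}\not\equiv0\pmod p,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l:gap}
If $n>2e+1$, then the smallest factor $\ell-2k+2$ of $\Delta$ is at least
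$(16k+11)/3$.
\end{lemma}

\begin{proof}
The zeros $x_i-1$ of $K$ lie in $\{0,\ldots,\ell\}$. Two of them cannot be
consecutive, since \eqref{e:de} would then force $K(0)=\binom\ell e$ to vanish.
Two of them cannot differ by $2$ either: as $\ell\ne2e$, equation \eqref{e:de}
would make the integer between them a zero as well. So the $Y_i$ differ from
each other by at least $6$, and
\[
 \sum_{i=1}^eY_i^2\ge2\sum_{i=1}^k(6i-3)^2=3e(e^2-1).
\]
Reading the coefficient of $Y^{e-2}$ in $p_e$ from \eqref{e:rec}, we find
\[
 \sum_{i=1}^eY_i^2=2\sum_{j=1}^{e-1}j(\ell-j+1)
 =e(e-1)\Bigl(\ell-\frac{2e-4}3\Bigr).
\]
Thus $\ell\ge(11e+5)/3=(22k+5)/3$.
\end{proof}

\begin{theorem}\label{t:tight}
Let $t\ge4$ and $t\equiv0$ or $1\pmod4$. A tight $t$-design in $H(n,2)$ exists
if and only if $n=t+1$. It then consists of all words of even weight or of all
words of odd weight.
\end{theorem}

\begin{proof}
For $n=t+1$, Rao's bound equals $2^t$. A $t$-design of this size and length has
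no two members at distance $0$ or $1$, so it is one of the two parity classes.
Both classes are $t$-designs. It remains to show that $n=2e+1$ for a tight
$2e$-design with $e=2k$; the case $t=4k+1$ then follows by fixing a symbol.
Suppose that $n>2e+1$.

Let $k=1$; this case is in \cite{Noda}. We have $Y_1^2=n-1$ by \eqref{e:prod},
and so $2x_1=Y_1^2-Y_1+2$. By Lemma~\ref{l:lrs}, $Y_1=x_2-x_1$ divides $x_1$.
Hence $Y_1\mid2$ and $n\le5$, a contradiction.

Let $k\ge2$ and let $\ell$ be odd. By Lemma~\ref{l:gap}, $\Delta$ is a product
of $k$ consecutive odd integers greater than $2k+1$. By Lemma~\ref{l:sylv}(i),
it has a prime divisor greater than $2k$; in the exceptional case $25\cdot27$
this divisor is $5$. This contradicts Proposition~\ref{p:smooth}.

Let $k\ge2$ and let $\ell$ be even. Then
\[
 \Delta=2^ky(y+1)\cdots(y+k-1),\qquad
 y=\frac\ell2-k+1\ge\frac{16k+11}6 .
\]
If $k=2$, then $y\ge8$, and $y(y+1)$ has no prime divisor above $3$. The largest
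pair of consecutive integers with this property is $(8,9)$, so $\ell=18$. The
right side of \eqref{e:prod} is then $864$, which is not a square.

If $k\ge3$, then Proposition~\ref{p:smooth} and Lemma~\ref{l:sylv}(ii) give
$y\le k+13$. This leaves the following cases:
\[
\begin{array}{c|cccc}
 k&3&4&5&6\\\hline
 y&10,\ldots,16&13,\ldots,17&16,17,18&18,19
\end{array}
\]
For $(k,y)=(3,14)$, the product is divisible by $7>2k$. In every other case, one
of the factors $y,\ldots,y+k-1$ is a prime greater than $2k$. This again
contradicts Proposition~\ref{p:smooth}.
\end{proof}

For $q\ge3$, there are no tight $2e$-designs with $e\ge3$ \cite{Hong86}, and a
tight $4$-design has $(n,q)=(11,3)$ \cite{Noda,GSV}. The dual of the ternary
Golay code and the extended ternary Golay code are tight designs of strengths
$4$ and $5$. So we obtain a statement for all alphabets.

\begin{corollary}\label{c:designs}
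Let $t\ge4$ and $t\equiv0$ or $1\pmod4$. An orthogonal array of strength $t$ and
length $n\ge t$ over $q$ symbols attaining Rao's bound exists if and only if
$(n,q,t)$ is $(t+1,2,t)$, $(11,3,4)$, or $(12,3,5)$.
\end{corollary}

\section{Conclusion and open problems}\label{s:concl}

We have excluded $2$-perfect codes over all alphabets whose size has exactly two
prime divisors, and reduced the general case to the nonexistence of $abc$
triples of quality greater than $7/4$. We have also completed the classification
of the parameters of tight designs in Hamming graphs for half of all strengths.
The following questions remain.

\begin{enumerate}
\item Can Baker's conjecture be removed from Corollary~\ref{c:codes}? By
Proposition~\ref{p:nodiv}, it would suffice to prove that $d$ divides $a$ for
every $2$-perfect code. Lemma~\ref{l:diff} proves this one prime at a time,
except at the primes dividing $q$.
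\item What are the binary tight designs of strength $t\ge6$,
$t\equiv2,3\pmod4$? Lemma~\ref{l:lrs} still applies. However, for odd $e$ the
polynomial $p_e$ vanishes at $0$, and its other zeros do not satisfy a product
formula like \eqref{e:prod}. The dual of the binary Golay code shows that
Theorem~\ref{t:tight} fails for $t=6$.
\item Do $1$-perfect codes of length $n>1$ exist over a non-prime-power
alphabet? The Lloyd polynomial then has a single zero, so our method gives no
information.
\end{enumerate}

\end{document}
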